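\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\begin{document}

\title{Hypercube percolation via long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Hofstad and Nachmias proved that bond percolation on $\{0,1\}^m$ at
$p_c(1+\eps)$, where $2^{-m/3}\ll\eps\ll1$, has one component of size
$(2+o(1))\eps2^m$, that the others have size $o(\eps2^m)$, and that the mean
cluster size is $(4+o(1))\eps^22^m$. We give a short proof of this theorem. Its
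main step is a lower bound on the probability that an edge closes a long cycle.
Apart from textbook tools, the only input is the estimate
$p_c=1/(m-1)+O(m^{-3})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Erd\H{o}s and Spencer \cite{ES} asked how a giant component appears when each
edge of the hypercube $\{0,1\}^m$ is kept independently with probability $p$.
The question is delicate near the transition. The critical window is
exponentially narrow, while the critical probability is known only through an
expansion in powers of $1/m$, so a direct comparison with a branching process is
too coarse.

Let $V=2^m$, let $\C(x)$ be the cluster of the vertex $x$, and let $\C_j$ be the
$j$th largest cluster. Borgs, Chayes, van der Hofstad, Slade and Spencer
\cite{BCHSS1,BCHSS2,BCHSS3} fixed $\lambda>0$ and defined $p_c=p_c(\lambda)$ by
\begin{equation}\label{pcdef}
 \chi(p_c)=\lambda V^{1/3},\qquad\text{where}\quad\chi(p)=\E_p|\C(0)|.
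\end{equation}
They showed that $|\C_1|$ has order $V^{2/3}$ when $p=p_c(1+O(V^{-1/3}))$, and
conjectured that a giant component is present as soon as $p$ leaves this window.
Van der Hofstad and Nachmias proved the conjecture in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{HN}}]\label{main}
Fix $\lambda\in(0,\infty)$ and let $\eps=\eps_m$ satisfy $V^{-1/3}\ll\eps\ll1$.
Then percolation on $\{0,1\}^m$ at $p=p_c(1+\eps)$ satisfies
\begin{equation}\label{concl}
 \frac{|\C_1|}{2\eps V}\convp1,\qquad \chi(p)=(4+o(1))\eps^2V,\qquad
 \frac{|\C_2|}{\eps V}\convp0 .
\end{equation}
\end{theorem}

Here $a\ll b$ means $a/b\to0$ as $m\to\infty$, and we write \emph{whp} for
``with probability tending to $1$''. The purpose of this paper is to give a short
proof of Theorem~\ref{main}. The new idea is to prove the lower bound on $\chi(p)$
first, by looking at the two ends of a single edge, and to deduce the existence
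and uniqueness of the giant from it.

The transition was located at $p\sim1/m$ by Ajtai, Koml\'os and Szemer\'edi
\cite{AKS}. Bollob\'as, Kohayakawa and {\L}uczak \cite{BKL} found the size of the
giant for $\eps\ge C(\log m)^3/m$, and its order of magnitude was obtained in
\cite{BCHSS3} for $\eps\ge\e^{-cm^{1/3}}$. Van der Hofstad and Slade
\cite[Theorem 1.1(ii)]{HS} proved that for fixed $c,c'>0$, any $p$ with
$cm^3\le\chi(p)\le c'm^{-6}2^m$ equals $m^{-1}+m^{-2}+\frac72m^{-3}+O(m^{-4})$.
In particular, for every fixed $\lambda$,
\begin{equation}\label{pcest}
 (m-1)p_c=1+O(m^{-2}).
\end{equation}
This estimate is also used in \cite{HN}; an elementary derivation is given in the
survey \cite{HNsurvey}. It is the only result on hypercube percolation that we
assume. For later work on the subcritical and critical phases, see
\cite{HuN,BBN}.

\subsection{The Erd\H{o}s--R\'enyi random graph}
On the complete graph, \eqref{concl} goes back to Bollob\'as \cite{Bol} and
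{\L}uczak \cite{Luc}. One feature of that case guides our proof. Any two vertices
of the complete graph are adjacent, so $\chi(p)/V$ is essentially the probability
that two neighbors are connected. Also, two large clusters that share many edges
do not stay apart for long as $p$ increases. So two neighbors that both lie in
large clusters are usually connected, and $\chi(p)/V$ is about $(2\eps)^2$.

\subsection{Sprinkling}
The proofs in \cite{AKS,BCHSS3,HN} first find many vertices in moderately large
clusters, and then merge these clusters by raising $p$ slightly. In
\cite{AKS,BCHSS3} the merging comes from isoperimetry, which is too wasteful when
$\eps$ is exponentially small. In \cite{HN} it comes from showing that every
balanced partition of the large clusters is crossed by many closed edges. That
step occupies most of \cite{HN}. It needs sharp volume estimates for balls in the
intrinsic metric, a regularity theorem for these balls, and a conditional second
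moment computation. We use none of these, and we do not recover them.

\subsection{Counting long cycles}
We mark large clusters by coloring each vertex green with a small probability.
Our argument for $\eps\le m^{-2}$ has three steps.
\begin{enumerate}
\item[(i)] With probability about $4\eps^2$, the two ends of a given edge have
disjoint open paths to green vertices.
\item[(ii)] For a suitable parameter slightly below $p$, the two ends rarely lie
in different clusters that both contain a green vertex.
\item[(iii)] The two ends are therefore joined by an open path with probability
about $4\eps^2$, and short paths contribute little to this. A long path joins two
given vertices with probability at most $(1+o(1))\chi(p)/V$.
\end{enumerate}
Hence $\chi(p)\ge(4-o(1))\eps^2V$. Only about $2\eps V$ vertices lie in large
clusters, so almost all of them must lie in the same one.

Several ingredients are borrowed. The bound on long paths in (iii), and its use
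to control the triangle diagram, are from \cite{HN}. Step (ii) is an averaged
form of a principle of Aizenman, Kesten and Newman \cite{AKN}; see also
Hutchcroft's two-ghost inequality \cite{Hut20}. The lower bound $2\eps$ on the
density of large clusters rests on the differential inequality of Aizenman and
Barsky \cite{AB}, with the factor $1/2$ found in \cite[Appendix~A]{HN}. The
matching upper bound uses the relative entropy method of Dewan and Muirhead
\cite{DM}, which Hutchcroft \cite{Hut22} applied to the same pair of parameters
to get the bound up to a constant. We reprove what we need of all these.

What we add is the scheme (i)--(iii), the proof of (i), and two shortcuts to the
constant $2$: Jensen's inequality makes the entropy bound sharp, and a barrier
argument integrates the differential inequality directly from \eqref{pcdef}.

\subsection{The general theorem}
As in \cite{HN}, the geometry enters only through the non-backtracking random
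walk. On a graph of degree $m$, let $N_t(x,y)$ be the number of walks of length
$t$ from $x$ to $y$ that never immediately reverse a step. Define the matrices
$\p^0=N_0=I$ and $\p^t=N_t/(m(m-1)^{t-1})$ for $t\ge1$.

\begin{theorem}\label{general}
Let $G$ run through a sequence of connected vertex-transitive graphs with $V$
vertices and degree $m\to\infty$. Define $p_c$ by \eqref{pcdef} with a fixed
$\lambda\in(0,1/2]$. Suppose there are integers $L\ge1$ such that
\begin{enumerate}
\item $[(m-1)p_c]^L\to1$;
\item $\max_{x,y}\frac12\big(\p^L(x,y)+\p^{L+1}(x,y)\big)\le(1+o(1))/V$;
\item $\max_{x\sim y}R^3(x,y)\to0$, where $R=\sum_{t=0}^L\p^t$ and $R^3$ is the
matrix cube.
\end{enumerate}
Then \eqref{concl} holds at $p=p_c(1+\eps)$ whenever $V^{-1/3}\ll\eps\ll1/L$.
\end{theorem}

\noindent{\bf Remark 1.} This contains \cite[Theorem 1.3(b)]{HN}. The assumptions
made there give (1)--(3) with $L$ the uniform mixing time, since the terms of
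$R^3(x,y)$ of total length at most $2$ contribute $O(1/m)$ when $x\ne y$.

\smallskip
\noindent{\bf Remark 2.} On the hypercube we take $L=\lceil m^{3/2}\rceil$, which
covers $\eps\le m^{-2}$. For larger $\eps$ we follow \cite{HN} in using classical
sprinkling.

\subsection{Organization}
Section~\ref{sec:overview} states the estimates on which the proof rests.
Section~\ref{sec:prelim} draws the consequences of conditions (1)--(3).
Section~\ref{sec:volume} finds the number of vertices in large clusters, and
Section~\ref{sec:cycles} carries out steps (i)--(iii). The two theorems are proved
in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists two questions.

\section{Overview of the proof}\label{sec:overview}

In Sections \ref{sec:overview}--\ref{sec:cycles}, $G$ satisfies the assumptions
of Theorem~\ref{general}, $m$ is large, and $\eps$ is any sequence with
$V^{-1/3}\ll\eps\ll1$. We assume $\eps\ll1/L$ only where we say so. Note that
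condition (1) gives $mp_c\to1$.

\subsection{Notation and tools}
Fix a vertex $0$. Let $\tau(x,y)$ be the probability that $x$ and $y$ are
connected. We regard $\tau$ as a symmetric matrix, whose rows sum to
$\chi=\chi(p)$. Sums over $(x,y)$ run over oriented edges. Paths of length zero
are allowed.

Color each vertex green with probability $h\in(0,1)$, independently of everything
else. A cluster is \emph{green} if it contains a green vertex, and $W$ denotes the
union of the green clusters. The \emph{magnetization} is
\[
 M=M(p,h)=\prob(0\in W)=1-\E_p(1-h)^{|\C(0)|}.
\]
It is a polynomial, increasing in both variables and concave in $h$, with
$M(p,0)=0$ and $\partial_hM(p,0)=\chi(p)$. Differentiating gives
\begin{equation}\label{dh}
\begin{gathered}
 \prob(\C(0)\text{ has exactly one green vertex})=h\,\partial_hM,\\
 \E\big[|\C(0)|;\,0\notin W\big]\le\partial_hM\le M/h .
\end{gathered}
\end{equation}

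An event occurs \emph{off} a vertex set $A$ if it occurs in the graph with $A$
deleted. Let $\C_A(y)$ be the cluster of $y$ off $A$, which is empty if $y\in A$.
Put $\chi_A(y)=\E|\C_A(y)|$ and $M_A(y)=\prob(\C_A(y)\text{ is green})\le M$. We
use repeatedly that the configuration off $A$ is independent of the event
$\C(0)=A$ and of the colors in $A$. Since $nh(1-h)^n\le1-(1-h)^n$, we have
\begin{equation}\label{offA}
 \E\big[|\C_A(y)|;\,\C_A(y)\text{ is not green}\big]\le M/h .
\end{equation}

We use two standard tools, for which see \cite[Chapter 2]{Grim}. The BK
inequality states that increasing events occur on disjoint sets of coordinates
(here edges and colors) with probability at most the product of their
probabilities. Russo's formula states that $\frac{d}{dp}\E_pf$ is the sum over
edges $e$ of the expected change in $f$ when $e$ is switched from closed to open.

\subsection{The volume of the green clusters}
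Put
\[
 h_0=\frac{4\eps}{\chi(p_c)}=\frac{4\eps}{\lambda V^{1/3}},
 \qquad\text{so that}\quad h_0\ll\eps^2 .
\]

\begin{theorem}[Magnetization]\label{mag}
Let $p=p_c(1+\eps)$. Then $M(p,h_0)\ge(2-o(1))\eps$, and for any $h=o(1)$,
\[
 M(p,h)\le(1+o(1))(2\eps+h/\eps).
\]
\end{theorem}

A variance bound then reduces our task to a single inequality.

\begin{lemma}[Reduction to the mean cluster size]\label{reduce}
Let $p=p_c(1+\eps)$ and $h=h_0$. Then $|W|/(2\eps V)\to1$ in mean square. If in
addition $\chi(p)\ge(4-o(1))\eps^2V$, then \eqref{concl} holds.
\end{lemma}

\subsection{Two arms from an edge}
For an edge $yz$, consider the following two events in the graph with this edge
removed.
\begin{itemize}
\item[$F_{yz}$:] There are edge-disjoint open paths from $y$ and from $z$ to two
distinct green vertices.
\item[$T_{yz}$:] The vertices $y$ and $z$ lie in different clusters, and both
clusters are green.
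\end{itemize}
Let $F(p,h)$ and $T(p,h)$ be the averages of $\prob(F_{yz})$ and $\prob(T_{yz})$
over the $m$ neighbors $z$ of $y$. By transitivity they do not depend on $y$.
Steps (i)--(iii) are the next three lemmas.

\begin{lemma}[Two arms are likely]\label{arms}
Let $p=p_c(1+\eps)$ and $h=\beta\eps^2$, where $\beta\le1$ is bounded away from
$0$. Then $F(p,h)\ge(4-2\beta-o(1))\eps^2$.
\end{lemma}

\begin{lemma}[Distinct green clusters rarely touch]\label{touch}
For all $p$ and $h$,
\[
 \int_0^pT(s,h)\,ds\le\frac{2hM(p,h)}{m}.
\]
\end{lemma}

\begin{lemma}[Connected arms close a long cycle]\label{cycle}
Let $p=p_c(1+\eps)$ with $\eps\ll1/L$. Then, uniformly in $h$,
\[
 F\le T+(1+o(1))\chi(p)/V+o(M^2).
\]
\end{lemma}

\section{Preliminaries}\label{sec:prelim}

\subsection{Short and long connections}
Let $\Gamma=\sum_{t=0}^Lp^tN_t$. Part (b) below is the uniform connection bound
of \cite{HN}.

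\begin{lemma}\label{paths}
Let $\eps\ll1/L$. Uniformly in $p\le p_c(1+\eps)$, the following hold.
\begin{enumerate}
\item[(a)] $\max_{x\sim y}\Gamma^3(x,y)=o(1)$.
\item[(b)] For all $x,y$, the probability that a simple open path of length
greater than $L$ joins $x$ to $y$ is at most $(1+o(1))\chi(p)/V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By condition (1), $p^tN_t\le(1+o(1))\p^t$ entrywise, uniformly in $t\le L+1$. So
(a) follows from condition (3). For (b), let $t\in\{L,L+1\}$ and cut the path
after $t$ steps. By the BK inequality, the probability is at most
\[
 \sum_wp^tN_t(x,w)\tau(w,y)\le(1+o(1))\sum_w\p^t(x,w)\tau(w,y).
\]
Average over the two values of $t$ and apply condition (2).
\end{proof}

The proof, and hence the lemma, applies to all $p\le p_c$ with no assumption on
$\eps$.

\subsection{The subcritical phase}
The next estimate is known \cite{BCHSS1,HNsurvey}. We include the argument, which
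is that of Aizenman and Newman \cite{AN}.

\begin{lemma}\label{sub}
$\chi(p_c(1-\eps))\le(1+o(1))/\eps$.
\end{lemma}

\begin{proof}
Let $p\le p_c$. Write $\tau=\sigma+\rho$, where $\sigma(x,y)$ is the probability
of an open path of length at most $L$ from $x$ to $y$. Then $\sigma\le\Gamma$
entrywise, and the entries of $\rho$ are at most $(1+o(1))\chi/V$. Since
$\tau^3=\sigma^3+\rho\tau^2+\sigma\rho\tau+\sigma^2\rho$, Lemma~\ref{paths} gives
\begin{equation}\label{triangle}
 \nabla:=\max_{x\sim y}\tau^3(x,y)\le o(1)+4\chi^3/V .
\end{equation}

A connection from $y$ that does not occur off $A$ passes through $A$, so the BK
inequality gives $\chi_A(y)\ge\chi-\chi\sum_{w\in A}\tau(w,y)$. It also gives
$\prob(x,w\in\C(0))\le\sum_v\tau(0,v)\tau(v,x)\tau(v,w)$. By Russo's formula,
\begin{align*}
 (1-p)\chi'(p)&=\sum_{(x,y)}\E\big[\one_{\{x\in\C(0)\}}\chi_{\C(0)}(y)\big]\\
 &\ge m\chi^2-\chi\sum_v\tau(0,v)\sum_{(x,y)}\tau(v,x)\,\tau^2(v,y).
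\end{align*}
The inner sum does not depend on $v$. It therefore equals its average over $v$,
which is $V^{-1}\sum_{(x,y)}\tau^3(x,y)\le m\nabla$. Using \eqref{triangle}, we
obtain
\begin{equation}\label{AN}
 -(1/\chi)'\ge m\big(1-o(1)-4\chi^3/V\big)\qquad\text{on }[0,p_c].
\end{equation}
As $\lambda\le1/2$, the right side is at least $m/3$. Integrating gives
$\chi(p_c(1-\eta))\le4/\eta$ for $\eta\in(0,1)$. Choose $\eta$ with
$V^{-1/3}\ll\eta\ll\eps$. Then $\chi^3/V=o(1)$ on $[p_c(1-\eps),p_c(1-\eta)]$,
and integrating \eqref{AN} over this interval proves the lemma.
\end{proof}

\section{Volume estimates}\label{sec:volume}

\subsection{Proof of the upper bound in Theorem \ref{mag}}
Put $q=p_c(1-\eps)$. Let $a$ and $b$ be the numbers of open and of closed edges
with at least one end in $\C(0)$. Viewed as a subgraph, the cluster of $0$ takes
each of its values with probability $p^a(1-p)^b$. Hence
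\[
 1-M(p,h)=\E_q\Big[(1-h)^{|\C(0)|}\Big(\frac pq\Big)^a
 \Big(\frac{1-p}{1-q}\Big)^b\Big].
\]
Whether an edge has an end in $\C(0)$ is independent of the state of that edge.
So $\E_qa=qn$ and $\E_qb=(1-q)n$, where $n=\E_q[a+b]\le m\chi(q)$. By Jensen's
inequality,
\[
 M\le-\log(1-M)\le\chi(q)\log\frac1{1-h}
 +n\Big[q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\Big].
\]
The last bracket equals
\[
 \int_q^p\frac{s-q}{s(1-s)}\,ds\le\frac{(p-q)^2}{2q(1-p)}
 =\frac{(2+o(1))\eps^2}{m}.
\]
Thus $M\le(1+o(1))\chi(q)(h+2\eps^2)$, and Lemma~\ref{sub} finishes the proof.
\qed

\subsection{Differential inequalities}
One decomposition gives two inequalities. The first is that of \cite{AB} in the
sharpened form of \cite[Appendix~A]{HN}. The second keeps $F$ in place of its
upper bound $M^2$.

\begin{lemma}\label{diff}
For all $p,h\in(0,1)$,
\begin{align}
 M&\le h\,\partial_hM+\big(h+\tfrac12mpM\big)\big(M+p\,\partial_pM\big),
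 \label{diff1}\\
 M&\le h\,\partial_hM+\big(hM+\tfrac12mpF\big)
 \Big(1+\frac{mp}{1-p}\,\partial_hM\Big).\label{diff2}
\end{align}
\end{lemma}

\begin{proof}
Call $y$ \emph{doubly connected} if two edge-disjoint open paths lead from $y$ to
two distinct green vertices. Let $D_A(y)$ be the probability of this off $A$.

Add a vertex $g$ to the open subgraph and join it to every green vertex. By
Menger's theorem, a vertex of $W$ is doubly connected if and only if no single
edge separates it from $g$. Suppose that $\C(0)$ has at least two green vertices
and that $0$ is not doubly connected. Then some edge separates $0$ from $g$. No
such edge is incident to $g$, and all simple paths from $0$ to $g$ cross these
edges in the same order and direction. Let $(x,y)$ be the last one. No edge
separates $y$ from $g$, since it would be a later one. So, once $xy$ is closed,
the cluster of $0$ contains $x$ and is not green, and $y$ is doubly connected off
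this cluster. Closing $xy$ multiplies the probability of a configuration by
$(1-p)/p$. With \eqref{dh}, this gives
\begin{equation}\label{last}
 M\le h\,\partial_hM+D_\emptyset(0)+\frac p{1-p}\sum_{(x,y)}
 \E\big[\one_{\{x\in\C(0),\,0\notin W\}}D_{\C(0)}(y)\big].
\end{equation}

If $y$ is doubly connected and green, then it is connected to another green
vertex. If $y$ is doubly connected and not green, then there are at least two
neighbors $z$ for which $yz$ is open and $F_{yz}$ occurs. The same holds off $A$,
so
\[
 D_A(y)\le hM_A(y)+\frac p2\sum_{z\sim y}\prob(F_{yz}\text{ off }A).
\]
Each term of the sum is at most $M\cdot M_A(y)$ by the BK inequality. Hence
$D_A(y)\le(h+\frac12mpM)M_A(y)$. Insert this in \eqref{last} and use Russo's
formula
\[
 (1-p)\,\partial_pM=\sum_{(x,y)}
 \E\big[\one_{\{x\in\C(0),\,0\notin W\}}M_{\C(0)}(y)\big]
\]
to get \eqref{diff1}. Each term is also at most $\prob(F_{yz})$, so
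$D_A(y)\le hM+\frac12mpF$. Insert this in \eqref{last} and use
$\sum_{(x,y)}\prob(x\in\C(0),\,0\notin W)\le m\,\partial_hM$, which follows from
\eqref{dh}, to get \eqref{diff2}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{mag}}
In terms of $u(p,h)=mpM(p,h)$, inequality \eqref{diff1} reads
\begin{equation}\label{uineq}
 u\le h\,\partial_hu+(h+u/2)\,p\,\partial_pu .
\end{equation}
Put $K=\chi(p_c)/2$ and $\kappa=2+K/2$, and follow $u$ along a curve:
\[
 \phi(h)=u(p_c\e^{\kappa h},h),\qquad 0\le h\le h_*:=\kappa^{-1}\log(1+\eps).
\]
We claim that $\phi(h)>Kh$ on $(0,h_*]$. This holds near $0$, because $\phi(0)=0$
and $\phi'(0)=mp_c\chi(p_c)>K$. Suppose that $h$ is the first positive point with
$\phi(h)=Kh$. Then $\phi'(h)\le K$. At this point $\kappa h>h+u/2$ and
$\partial_pu>0$, so \eqref{uineq} gives
\[
 h\phi'(h)=h\,\partial_hu+\kappa h\,p\,\partial_pu>u=Kh,
\]
a contradiction. This proves the claim.

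The curve ends at $p=p_c(1+\eps)$. Since $h_*\le h_0$ and $K\to\infty$, we get
\[
 mpM(p,h_0)\ge\phi(h_*)>Kh_*=(2-o(1))\eps .
\]
As $mp\to1$, this is the required bound. \qed

\subsection{Proof of Lemma \ref{reduce}}
Conditioning on $\C(0)$ gives
$\prob(0,y\notin W)=\E[\one_{\{0\notin W\}}(1-M_{\C(0)}(y))]$. Therefore
\begin{equation}\label{var}
 \Var|W|=\Var(V-|W|)
 =V\,\E\Big[\one_{\{0\notin W\}}\sum_y\big(M-M_{\C(0)}(y)\big)\Big].
\end{equation}
Fix a set $A$ and $y\notin A$. Suppose that $y\in W$ but $B=\C_A(y)$ is not green.
An open path from $y$ to a green vertex leaves $B$ for the last time along an
edge $vz$ with $v\in B$ and $z\in A$. This edge is open, and $z$ is connected to
a green vertex off $B$. Given $B$ and its colors, the probability of this is at
most $pM$ for each such edge. Hence
\[
 M-M_A(y)\le pM\sum_{z\in A}\sum_{v\sim z}
 \prob\big(y\in\C_A(v),\ \C_A(v)\text{ is not green}\big).
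\]
Sum over $y\notin A$ using \eqref{offA}, and add the terms $y\in A$, to get
\[
 \sum_y(M-M_A(y))\le|A|\,M\,(1+mpM/h).
\]
For $h=h_0$, Theorem~\ref{mag} gives $M=(2+o(1))\eps$ and $M/h=O(V^{1/3})$. By
\eqref{var} and \eqref{dh},
\[
 \Var|W|\le V\,\frac Mh\,M\Big(1+\frac{mpM}h\Big)=O(\eps V^{5/3})=o(\eps^2V^2).
\]
Since $\E|W|=MV$, the first assertion follows.

For the second, recall that $V\chi(p)=\E\sum_j|\C_j|^2$. By \eqref{dh}, the
clusters that are not green contribute at most $VM/h=O(V^{4/3})=o(\eps^2V^2)$ to
this expectation. In particular, the largest of them has size $o(\eps V)$ in
probability. Let $Y$ be the size of the largest green cluster, or $0$ if there is
none. Then
\[
 V\chi(p)-o(\eps^2V^2)\le\E\big[Y|W|\big]\le\E|W|^2=(4+o(1))\eps^2V^2 .
\]
If $\chi(p)\ge(4-o(1))\eps^2V$, it follows that $\chi(p)=(4+o(1))\eps^2V$ and
that $\E[|W|(|W|-Y)]=o(\eps^2V^2)$. Since $|W|/(2\eps V)\convp1$, we obtain
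$(|W|-Y)/(\eps V)\convp0$. This gives \eqref{concl}. \qed

\section{Two arms close a long cycle}\label{sec:cycles}

\subsection{Proof of Lemma \ref{arms}}
The bounds in Theorem~\ref{mag} are close enough to control $\partial_hM$. By
concavity, and since $h_0\ll h$,
\[
 \partial_hM(p,h)\le\frac{M(p,h)-M(p,h_0)}{h-h_0}
 \le\frac{(\beta+o(1))\eps}{(\beta-o(1))\eps^2}=\frac{1+o(1)}\eps .
\]
Also $M(p,h)\ge M(p,h_0)\ge(2-o(1))\eps$ and $hM=O(\eps^3)$. So \eqref{diff2}
gives
\[
 (2-\beta-o(1))\eps\le M-h\,\partial_hM
 \le\big(O(\eps^3)+\tfrac12mpF\big)\frac{1+o(1)}\eps .
\]
The lemma follows because $mp\to1$. \qed

\subsection{Proof of Lemma \ref{touch}}
Let $\Psi(p)$ be the expected number of green clusters. Opening the edge $yz$
lowers their number by one if $T_{yz}$ occurs, and otherwise leaves it unchanged.
By Russo's formula, $-\Psi'(p)=\frac12mV\,T(p,h)$. Clearly $\Psi(0)=hV$. Counting
the green vertices that are connected to no other green vertex shows that
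$\Psi(p)\ge hV(1-M(p,h))$. Thus $\Psi(0)-\Psi(p)\le hVM(p,h)$, as required. \qed

\subsection{Proof of Lemma \ref{cycle}}
Suppose that $F_{yz}$ occurs and $T_{yz}$ does not. Then a simple open path
$\gamma$ joins $y$ to $z$. By Lemma~\ref{paths}(b), the probability that there is
such a path with $|\gamma|>L$ is at most $(1+o(1))\chi(p)/V$.

Suppose instead that $|\gamma|\le L$. Take the two paths given by $F_{yz}$, and
keep the part of each after its last visit to $\gamma$. These parts start on
$\gamma$, end at distinct green vertices, and share no edge with each other or
with $\gamma$. By the BK inequality, this case has probability at most
\[
 M^2\sum_{\gamma}(|\gamma|+1)^2p^{|\gamma|},
\]
where the sum is over simple paths from $y$ to $z$ of length at most $L$. A path
of length $t$ can be cut into three consecutive, possibly empty, pieces in
$\binom{t+2}2\ge(t+1)^2/2$ ways. So the sum is at most $2\Gamma^3(y,z)$, which is
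$o(1)$ by Lemma~\ref{paths}(a). Averaging over $z$ completes the proof. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{general}}
Fix $\delta\in(0,1/2)$ and put $h=\delta^2\eps^2$. Theorem~\ref{mag} gives
$M(p,h)\le3\eps$. The interval $[p_c(1+(1-\delta)\eps),p]$ has length
$\delta\eps p_c$, so by Lemma~\ref{touch} it contains a point $p'=p_c(1+\eps')$
with
\[
 T(p',h)\le\frac{6\delta^2\eps^3}{m\,\delta\eps p_c}\le7\delta\eps^2 .
\]
Apply Lemmas \ref{arms} and \ref{cycle} to the sequence $\eps'$, for which
$\beta=h/(\eps')^2\in[\delta^2,4\delta^2]$. They give
\begin{align*}
 (1+o(1))\frac{\chi(p')}V&\ge F(p',h)-T(p',h)-o(\eps^2)\\
 &\ge\big[(4-8\delta^2)(1-\delta)^2-7\delta-o(1)\big]\eps^2 .
\end{align*}
Since $\chi(p)\ge\chi(p')$ and $\delta$ is arbitrary,
$\chi(p)\ge(4-o(1))\eps^2V$. Lemma~\ref{reduce} now gives \eqref{concl}. \qed

\subsection{Proof of Theorem \ref{main}}
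We first check the assumptions of Theorem~\ref{general}. The Fourier computation
is standard; a finer analysis is given in \cite{FH}.

\begin{lemma}\label{cube}
For $\lambda\le1/2$, the hypercube satisfies conditions {\rm(1)--(3)} with
$L=\lceil m^{3/2}\rceil$.
\end{lemma}

\begin{proof}
Condition (1) follows from \eqref{pcest}. The matrix $N_1$ is the adjacency
matrix, and
\[
 N_2=N_1^2-mI,\qquad N_{t+1}=N_1N_t-(m-1)N_{t-1}\quad(t\ge2).
\]
For $k\in\{0,1\}^m$ with $|k|$ ones, the character $x\mapsto(-1)^{k\cdot x}$ is
an eigenvector of $N_1$ with eigenvalue $\mu_k=m-2|k|$. By the recursion, its
eigenvalues $n_t$ under $N_t$ satisfy
\[
 \sum_{t\ge0}n_tz^t=\frac{1-z^2}{1-\mu_kz+(m-1)z^2}=\frac{1-z^2}{(1-az)(1-bz)},
\]
where $a+b=\mu_k$ and $ab=m-1$. The numbers $a,b$ are complex conjugates, or are
real and of the same sign. In both cases
$|a|,|b|\le s_k:=\max(|\mu_k|,\sqrt{m-1})$, so $|n_t|\le2ts_k^t$ for $t\ge1$.
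The corresponding eigenvalue of the stochastic matrix $\p^t$ therefore satisfies
\begin{equation}\label{eig}
 |\hat\p^t(k)|\le\min\Big\{1,\ 2t\Big(\frac{s_k}{m-1}\Big)^t\Big\},\qquad t\ge1 .
\end{equation}
By Fourier inversion, the entries of any polynomial in $N_1$ are bounded by the
average of the absolute values of its eigenvalues.

If $j=\min(|k|,m-|k|)\ge1$ and $m\ge4$, then $s_k/(m-1)\le\e^{-j/m}$. So for
$t\in\{L,L+1\}$,
\[
 V\p^t(x,y)\le2+4t\sum_{j\ge1}\binom mj\e^{-jt/m}
 =2+4t\big((1+\e^{-t/m})^m-1\big)=2+o(1).
\]
The cube is bipartite, so one of $\p^L(x,y)$ and $\p^{L+1}(x,y)$ vanishes. This
proves (2).

Let $\hat R(k)$ be the eigenvalues of $R$. If $|\mu_k|\le m^{2/3}$, then
\eqref{eig} gives $\hat R(k)=1+O(m^{-1/3})$. By Hoeffding's inequality, the
remaining $k$ form a fraction at most $2\e^{-m^{1/3}/2}$ of the cube, and for
them $|\hat R(k)|\le L+1$. Hence, for $x\ne y$,
\[
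 R^3(x,y)=(R^3-I)(x,y)\le\frac1V\sum_k|\hat R(k)^3-1|=o(1).
\]
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\lambda\le1/2$. By passing to subsequences, we may suppose
that $\eps\le m^{-2}$ for all $m$ or that $\eps\ge m^{-2}$ for all $m$. In the
first case $\eps\ll1/L$, and Theorem~\ref{general} applies.

\smallskip
\emph{The case $\eps\ge m^{-2}$.} We sprinkle as in \cite{AKS,BCHSS3}. Fix
$\delta\in(0,1/4)$, and put $p_1=p_c(1+(1-\delta)\eps)$ and
$p_2=p-p_1\ge m^{-4}$. The union of independent percolations with parameters
$p_1$ and $p_2$ is a percolation with parameter at most $p$. Apply the first part
of Lemma~\ref{reduce} at $p_1$. It shows that whp $|W|\ge(2-3\delta)\eps V$. The
expected number of green vertices is $O(\eps V^{2/3})$, so whp there are at most
$V^{2/3}$ green clusters. Condition on a $p_1$-configuration and a coloring with
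these two properties.

Split the green clusters into two classes whose unions $A$ and $B$ each have at
least $\delta\eps V\ge V/m^3$ vertices. Let $f$ be the Hamming distance to $A$,
and let $\mu$ be its average over the cube. Since $f$ is $1$-Lipschitz, the
bounded differences inequality \cite{McD} says that each of the sets
$\{f\le\mu-t\}$ and $\{f\ge\mu+t\}$ has at most $V\e^{-2t^2/m}$ vertices. Put
$r=\lceil m^{2/3}\rceil$. The first bound, with $t=\mu$, gives $\mu\le r/2$. The
second, with $t=r/2$, then shows that at least half of $B$ is within distance $r$
of $A$.

A ball of radius $2r$ has at most $(m+1)^{2r}=V^{o(1)}$ vertices. So we can
greedily choose $V^{1-o(1)}$ of these vertices of $B$ at mutual distances greater
than $2r$. Shortest paths from them to $A$ are disjoint, and each is $p_2$-open
with probability at least $m^{-4r}=V^{-o(1)}$. Thus $A$ and $B$ remain
unconnected with probability at most $\exp(-V^{1-o(1)})$. There are at most
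$2^{V^{2/3}}$ splittings, so whp sprinkling connects the two sides of every one.

On this event some cluster of the union contains at least $|W|-2\delta\eps V$
vertices of $W$. Indeed, the clusters of the union divide $W$ into parts. If all
parts were smaller than this, we would get an unconnected splitting: let $A$ be a
part of size at least $\delta\eps V$ if there is one, and otherwise collect parts
until their total size first reaches $\delta\eps V$. Hence
$|\C_1|\ge(2-5\delta)\eps V$ whp at $p$, and
\[
 \chi(p)\ge V^{-1}\E|\C_1|^2\ge(1-o(1))(2-5\delta)^2\eps^2V .
\]
As $\delta$ is arbitrary, Lemma~\ref{reduce} gives \eqref{concl}.

\smallskip
\emph{The case $\lambda>1/2$.} Write $p_c(\lambda)=p_c(1/2)(1+\eta)$, where
$\eta>0$. We claim that $\eta=O(V^{-1/3})$. If not, then along a subsequence
there is $\eps'\le\eta$ with $V^{-1/3}\ll\eps'\ll1$, and the case already proved
gives
\[
 \lambda V^{1/3}\ge\chi\big(p_c(1/2)(1+\eps')\big)
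 =(4+o(1))(\eps')^2V\gg V^{1/3},
\]
which is absurd. Therefore
$p_c(\lambda)(1+\eps)=p_c(1/2)\big(1+(1+o(1))\eps\big)$, and the theorem follows
from the case $\lambda=1/2$.
\end{proof}

\section{Open problems}\label{sec:open}

The argument leaves the following two questions of \cite{HN} unanswered.
\begin{enumerate}
\item Is $|\C_2|=(2+o(1))\eps^{-2}\log(\eps^3V)$ whp in the setting of
Theorem~\ref{main}? Our proof works with expectations on the scale $\eps^2V^2$,
and so gives only $|\C_2|=o(\eps V)$ in probability.
\item Does $|\C_1|/(\eps V)$ converge to a constant on the torus $\mathbb Z_n^d$,
with $d$ large and fixed? Lemmas \ref{touch} and \ref{diff} hold on every finite
transitive graph. However, our proof needs the bound in Lemma~\ref{paths}(b) with
the constant $1+o(1)$, and condition (1) fails on the torus.
\end{enumerate}

\end{document}
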